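\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\scal}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\title{Flat Portions for 4-by-4 Nilpotent Matrices:\\
A Short Proof of the Gau--Wu Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Militzer, Patton, Spitkovsky and Tsai showed that no 4-by-4 nilpotent matrix
has more than two flat portions on the boundary of its numerical range,
confirming a conjecture of Gau and Wu. We give a short elementary proof of
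their theorem. Its main step is that any two flat portions lie on lines
equidistant from the origin. This step also answers a question of Cox, Grewe,
Hochrein, Patton and Spitkovsky.
\end{abstract}

\section{Introduction}

Let $\scal{\cdot,\cdot}$ and $\norm{\cdot}$ be the usual inner product and norm
on $\C^n$. The \emph{numerical range} of an $n$-by-$n$ complex matrix $A$ is
\[ F(A)=\{\scal{Ax,x}\colon x\in\C^n,\ \norm{x}=1\}. \]
This set is compact and, by the Toeplitz--Hausdorff theorem, convex; see
\cite[Chapter~1]{HJ}. Put $\re A=(A+A^*)/2$ and $\im A=(A-A^*)/(2i)$. Since
$\re(\overline{\omega}\scal{Ax,x})=\scal{\re(\overline{\omega}A)x,x}$, the
support function of $F(A)$ is
\begin{equation}\label{supp}
h(\omega):=\max_{\zeta\in F(A)}\re(\overline{\omega}\zeta)
=\lambda_{\max}\bigl(\re(\overline{\omega}A)\bigr),\qquad \abs{\omega}=1.
\end{equation}
Thus $F(A)$ is determined by the polynomial
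$p_A(u,v,w)=\det(u\re A+v\im A+wI)$, an approach that goes back to Kippenhahn
\cite{Ki}.

A \emph{flat portion} of the boundary $\partial F(A)$ is a maximal line segment
of positive length contained in it. Each flat portion is the intersection of
$F(A)$ with a supporting line, so different flat portions lie on different
lines. For $n=4$, Brown and Spitkovsky \cite{BS} bounded their number by four,
and by three when $A$ is unitarily irreducible. Gau and Wu \cite{GW} found
nilpotent $4$-by-$4$ matrices with two flat portions and conjectured that two is
the maximum in this class. They verified this when some $3$-by-$3$ principal
submatrix has a disk centered at the origin as its numerical range. The general
case was settled in \cite{MPST}.

\begin{theorem}[Militzer--Patton--Spitkovsky--Tsai]\label{main}
For every nilpotent $4$-by-$4$ matrix $A$, the number of flat portions of
$\partial F(A)$ does not exceed two.
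\end{theorem}

The proof in \cite{MPST} deals separately with unitarily reducible matrices,
with parallel flat portions, and with non-parallel ones on lines equidistant
from the origin. It does so by computing with the entries of $A$ and by invoking
the results of \cite{BS,GW} just mentioned. The remaining case, that of lines at
different distances, is handled by elimination in the equations for the singular
points of $p_A$. Whether this last case occurs at all was later stated as an
open question by Cox, Grewe, Hochrein, Patton and Spitkovsky
\cite[Section~1]{CGHPS}.

We show that it does not, by restricting the determinant to the line through two
singular points. All the singular points that come from flat portions therefore
lie on one circle, and Theorem~\ref{main} follows by counting zeros on that
circle. No division into cases is needed, and no earlier result on flat portions
is used.

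Section~\ref{s:one} contains two preliminary lemmas. Both are known in substance
\cite[Section~5]{MPST}, and we give direct proofs. The equidistance property,
which is the new ingredient, is established in Section~\ref{s:two}.
Theorem~\ref{main} is deduced in Section~\ref{s:proof}. The count of double
zeros used there is the one familiar from proofs of Anderson's theorem on
circular numerical ranges (see \cite{TY} and the survey \cite{GW14}), and the
condition for circularity to which it leads was found, in terms of traces, by
Matache and Matache \cite{MM}. Section~\ref{s:sym} records a consequence for
matrices that attain the bound.

\section{Matrices with one flat portion}\label{s:one}

From now on $A$ is a nilpotent $4$-by-$4$ matrix. For $z=u+iv\in\C$ put
\[ M(z)=I-\re(\overline{z}A)=I-\tfrac12(\overline{z}A+zA^*),\qquad
   p(z)=\det M(z). \]
The matrix $M(z)$ is hermitian and depends affinely on $(u,v)$, so
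$p(z)=p_A(-u,-v,1)$ is a real polynomial in $u,v$ of degree at most four.

\begin{lemma}\label{l:form}
There are $a,b\in\R$ and $c,d\in\C$ such that
\begin{equation}\label{form}
p(z)=1+\abs{z}^2\bigl(a+b\abs{z}^2+\re(cz+dz^2)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $A$ and $A^*$ are nilpotent, the polynomial
$\det\bigl(I-\frac12(sA+tA^*)\bigr)-1$ in $s,t$ vanishes when $s=0$ and when
$t=0$. It therefore equals $st\,q(s,t)$, where $q$ is a polynomial of degree at
most two. Now set $s=\overline{z}$, $t=z$ and take real parts.
\end{proof}

For $z\neq0$ let $\ell_z=\{\zeta\in\C\colon\re(\overline{z}\zeta)=1\}$. This is
a line at distance $1/\abs{z}$ from the origin.

\begin{lemma}\label{l:sing}
Every flat portion of $\partial F(A)$ lies on a line $\ell_z$ such that $M(z)$
is positive semidefinite and $p$ vanishes at $z$ together with its gradient.
\end{lemma}

\begin{proof}
Let the flat portion lie on the supporting line
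$\re(\overline{\omega}\zeta)=h(\omega)$. The matrix $\re(\overline{\omega}A)$ is
non-zero: otherwise $\overline{\omega}A$ would be skew-hermitian and nilpotent,
hence zero, and $F(A)$ would be a point. As its trace is zero, its largest
eigenvalue $h(\omega)$ is positive. Put $z=\omega/h(\omega)$. Then the line is
$\ell_z$, and $M(z)$ is positive semidefinite by \eqref{supp}.

Choose unit vectors $x_1,x_2$ for which $\scal{Ax_1,x_1}$ and $\scal{Ax_2,x_2}$
are different points of the flat portion. They are linearly independent, because
proportional unit vectors yield the same point. Moreover,
\[ \scal{M(z)x_j,x_j}=1-\re\bigl(\overline{z}\scal{Ax_j,x_j}\bigr)=0, \]
so $M(z)x_j=0$ by semidefiniteness. Hence $M(z)$ has rank at most two, and its
determinant and all its cofactors are zero. The cofactors are the partial
derivatives of the determinant with respect to the entries, so the chain rule
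gives $\nabla p(z)=0$.
\end{proof}

\section{Pairs of flat portions}\label{s:two}

\begin{prop}\label{p:equi}
If $A$ is a nilpotent $4$-by-$4$ matrix, then any two flat portions of
$\partial F(A)$ lie on lines equidistant from the origin.
\end{prop}

\begin{proof}
Let $z_1\neq z_2$ be the points given by Lemma~\ref{l:sing}. We have to show
that $\abs{z_1}=\abs{z_2}$. Parametrize the line through them by
\[ z(t)=\frac{1-t}{2}\,z_1+\frac{1+t}{2}\,z_2,\qquad t\in\R. \]
The polynomial $p(z(t))$ has degree at most four and vanishes with its
derivative at $t=\pm1$, so it equals $p(z(0))(1-t^2)^2$. The matrix
$M(z(0))=\frac12\bigl(M(z_1)+M(z_2)\bigr)$ is positive semidefinite, so
$p(z(0))=k^2$ for some $k\geq0$. Consequently,
\begin{equation}\label{fact}
1-p(z(t))=\bigl(1+k(1-t^2)\bigr)\bigl(1-k(1-t^2)\bigr).
\end{equation}
By \eqref{form}, this product is divisible by $g(t)=\abs{z(t)}^2$, which is a
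polynomial of degree exactly two. In particular, $k\neq0$.

The roots $\pm\sqrt{1+1/k}$ of the first factor in \eqref{fact} are real. They
are simple roots of the product, since the second factor equals $2$ at each of
them. But $g\geq0$ on $\R$, so any real root of $g$ is double. Hence $g$ has no
root in common with the first factor, and must be a constant multiple of the
second. It follows that $g$ is even, and
$\abs{z_1}^2=g(-1)=g(1)=\abs{z_2}^2$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\partial F(A)$ has three flat portions. By
Proposition~\ref{p:equi}, the three distinct points assigned to them by
Lemma~\ref{l:sing} lie on one circle $\abs{z}=r>0$. On this circle \eqref{form}
becomes
\begin{equation}\label{trig}
T(\theta):=p(re^{i\theta})
=1+ar^2+br^4+\re\bigl(cr^3e^{i\theta}+dr^4e^{2i\theta}\bigr).
\end{equation}
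Both $T$ and $T'$ vanish at the arguments of the three points. So
$e^{2i\theta}T(\theta)$, a polynomial in $e^{i\theta}$ of degree at most four,
has three distinct multiple roots. It is therefore identically zero, and
$c=d=0$.

By \eqref{form}, $p(z)$ now depends only on $\abs{z}$. Hence the characteristic
polynomial
\begin{equation}\label{char}
\det\bigl(\lambda I-\re(\overline{\omega}A)\bigr)=\lambda^4p(\omega/\lambda),
\qquad \lambda\in\R\setminus\{0\},
\end{equation}
is the same for all unimodular $\omega$. Then the support function \eqref{supp}
is constant, so $F(A)$ is a circular disk. A disk has no flat portions, which is
a contradiction.
\end{proof}

\section{Case of exactly two flat portions}\label{s:sym}

Nilpotent $4$-by-$4$ matrices with two parallel flat portions are described in
\cite[Section~4]{MPST}, and those with two non-parallel flat portions on lines
equidistant from the origin in \cite[Section~4]{CGHPS}. By
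Proposition~\ref{p:equi}, these two descriptions together cover every matrix
attaining the bound of Theorem~\ref{main}. For the same reason, the equidistance
hypothesis can be removed from the symmetry theorem of \cite[Section~3]{CGHPS}.
Formula \eqref{trig} gives a quick proof of the resulting statement.

\begin{corollary}
If $A$ is a nilpotent $4$-by-$4$ matrix and $\partial F(A)$ has two flat
portions, then $F(A)$ is symmetric about a line through the origin, and the
reflection in this line interchanges the flat portions.
\end{corollary}

\begin{proof}
By Proposition~\ref{p:equi}, after multiplying $A$ by a unimodular scalar we may
assume that the points given by Lemma~\ref{l:sing} are $re^{\pm i\varphi}$ with
$0<\varphi<\pi$. Then $e^{2i\theta}T(\theta)$ is a constant multiple of
\[ (e^{i\theta}-e^{i\varphi})^2(e^{i\theta}-e^{-i\varphi})^2
   =4e^{2i\theta}(\cos\theta-\cos\varphi)^2 . \]
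So $T$ is even, which by \eqref{trig} means that $c$ and $d$ are real. Thus
$p(\overline{z})=p(z)$, and \eqref{char} yields
$h(\overline{\omega})=h(\omega)$. Complex conjugation therefore maps $F(A)$ onto
itself, and it interchanges the lines $\ell_{re^{i\varphi}}$ and
$\ell_{re^{-i\varphi}}$.
\end{proof}

\end{document}
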